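\documentclass{article}

\usepackage[T2A,T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,lmodern}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{nosep}

\DeclareTextSymbolDefault{\CYRD}{T2A}
\newcommand{\De}{\text{\CYRD}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathsf d}
\newcommand{\slN}{\mathfrak{sl}(N)}
\newcommand{\Cob}{\mathsf{Cob}_\ell}
\newcommand{\Tang}{\mathsf{Tang}}
\newcommand{\bn}[1]{[\![#1]\!]}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
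\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{On the functoriality of matrix multifactorizations of tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mejía-Gómez proved that the matrix multifactorization $\M(T)$ of an oriented tangle is an invariant up to $1$-homotopy equivalence, and deduced the same for the extended Bar-Natan invariant $\De^\infty(T)$ of a $4$-ended tangle over a field. We prove that $\M$ is functorial under tangle cobordisms, with no sign ambiguity. This follows from the case $N=2$ of a functoriality theorem for $\slN$ multifactorizations, which we define over the integers for every $N\geq2$ by means of a non-additive potential. As a consequence, $\De^\infty$ exists over $\Z$ for any number of ends and is functorial as well.
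\end{abstract}

\section{Introduction}

Bar-Natan's form of Khovanov homology \cite{bn} assigns to a tangle diagram $D$ a complex $\bn D$ in a category of surfaces modulo local relations. For a pointed set $E_*^{2k}$ of $2k$ ends, we use the version $\Cob(E^{2k}_*)$ of this category with coefficients in $\Z[G]$. It is additively generated by the crossingless matchings. Thus $\bn D$ can be rewritten as a complex $\De(D)$ over their endomorphism algebra $\B(E^{2k}_*)$.

The matrix factorizations of Khovanov and Rozansky \cite{kr} lead to a finer object. Instead of passing to the homotopy category at each vertex of their cube of resolutions, one keeps the whole cube as a filtered factorization, or \emph{multifactorization}. For a link this is a filtered complex, and it gives the $E(-1)$ spectral sequence going back to Rasmussen \cite{ras}. The natural equivalence relation is \emph{$1$-homotopy equivalence}, in which homotopies may lower the filtration by one. Ballinger \cite{bal} proved invariance in this sense for $\mathfrak{sl}(2)$ with $G=0$. Kotelskiy, Watson and Zibrowius \cite{kwz} used a multifactorization $\M(D)$ over $\Z[G]$ in their proof of mutation invariance. For four ends and over a field, they obtained from it an extension $\De^\infty(D)$ of $\De(D)$ to a twisted complex over an explicit $A_\infty$-algebra $\B^\infty_{ds}$.

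Mejía-Gómez \cite{mg} recently showed that the $1$-homotopy types of $\M(D)$ and $\De^\infty(D)$ depend only on the tangle. That theorem provides an equivalence for each sequence of Reidemeister moves. It does not compare the equivalences given by different sequences, and it does not treat cobordisms. Both \cite{bal} and \cite{mg} anticipate a version for $\slN$, and \cite{mg} also anticipates that $\B(E_*^{2k})$ is the homology of an algebra of matrix factorizations for every $k$.

We address all of these points, with integer coefficients. The usual $\slN$ potential $\sum\pm x_e^{N+1}/(N+1)$ is not integral. We replace it by the coefficient of $z^{-1}$ in
\[
(z^N+G_1z^{N-1}+\dots+G_N)\,\frac{\prod_{e\text{ incoming}}(z-x_e)}{\prod_{e\text{ outgoing}}(z-x_e)}.
\]
This potential is not additive under disjoint union, but it becomes additive after a substitution in the $G_i$. That is enough to define a multifactorization $\M_N(D)$ over $\Z[G_1,\dots,G_N]$. Over $\Q$, it is the equivariant Khovanov--Rozansky cube up to a change of variables.

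\begin{theorem*}
Let $N\geq 2$ and fix any set of oriented ends, possibly empty. Then $D\mapsto\M_N(D)$ extends to a functor from oriented tangles and isotopy classes of oriented cobordisms to multifactorizations and $1$-homotopy classes of filtered maps. The functor is defined over $\Z[G_1,\dots,G_N]$ and has no sign ambiguity. The multifactorization $\M(D)$ of \cite{mg} is equivalent to the image of $\M_2(D)$ under a functor, so it is functorial in the same sense.
\end{theorem*}

\begin{corollary*}
For every $k\geq1$, matrix factorizations give an $A_\infty$-extension $\B^\infty(E^{2k}_*)$ of $\B(E_*^{2k})$ over $\Z$. The complex $\De(T)$ extends to a bifiltered twisted complex $\De^\infty(T)$ over it, which is functorial under tangle cobordisms up to $1$-homotopy. For $k=2$, the algebra is isomorphic to $\B^\infty_{ds}$ over $\Z$.
\end{corollary*}

The proof computes no higher differentials. Between tangles that can be untwisted from the boundary, the spectral sequence computing morphisms collapses, so that maps lift uniquely. This adapts the rigidity arguments of Bar-Natan \cite{bn} and Khovanov \cite{kh}. Collapse for unlinks is also the basis of the functoriality theorems of Baldwin, Hedden and Lobb \cite{bhl} and Saltz \cite{saltz}, which concern filtered refinements of Khovanov homology of links over $\mathbb F_2$. We fix signs using a Lee-type deformation, an idea found in \cite{bla,etw,sano}.

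Much more was known for the ordinary $\slN$ complex, which retains only the first differential of the multifactorization. It is functorial up to scalars by \cite{kr} and strictly by \cite{etw}, and integral versions appear in \cite{kraint,rw}. Our theorem concerns the entire filtered object. We do not answer Questions 1.1 and 1.2 of \cite{mg}, which ask for descriptions of $\B^\infty$ and $\De^\infty$ purely in terms of cobordisms. We also leave the following comparison open.

\begin{question}
For a link and $N>2$, is the second page of the spectral sequence of $\M_N$ isomorphic over $\Z$ to the homology defined by foam evaluation in \cite{rw}?
\end{question}

\noindent\textbf{Structure of this paper.} Section~\ref{sec:mf} contains the algebraic tools. We define $\M_N(D)$ in Section~\ref{sec:def}, prove its invariance in Section~\ref{sec:inv}, and prove functoriality in Section~\ref{sec:fun}. These sections do not rely on the results of \cite{mg}. Section~\ref{sec:bn} treats $N=2$, recovers $\M(D)$ and proves the corollary.

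\section{Matrix multifactorizations}\label{sec:mf}

Fix $N\geq2$. Base rings are commutative and carry a quantum grading $q$ concentrated in even degrees. The Koszul sign rule applies to a $\Z/2$-grading $\hslash$, called the parity, and $[\ ,\ ]$ is the supercommutator. Grading shifts are written as monomials in $q$, $h$ and $\hslash$. A shift by $\hslash$ negates the differential.

\subsection{The 1-homotopy category}

\begin{definition}
A \emph{multifactorization} over $R$ with potential $W\in R$ is a free $R$-module $X$, possibly of infinite rank, graded by $q$, $\hslash$ and a bounded homological degree $h$. It carries an endomorphism $d=d_0+d_1+\cdots$ with $d^2=W$, where $d_i$ has degree $q^{(N+1)(i-1)}h^i\hslash$. If $X$ is concentrated in $h=0$, it is a \emph{matrix factorization}.
\end{definition}

For $X$ and $Y$ with the same potential, the homogeneous $R$-linear maps span a complex $\hom(X,Y)$ with differential $\dd f=[d,f]$. Let $F^p$ be the subcomplex of maps raising $h$ by at least $p$. The \emph{$1$-homotopy category} $\K(R,W)$ has morphism groups
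\[
\K(X,Y)=\{f\in F^0\mid \dd f=0\}\big/\big(F^0\cap\dd F^{-1}\big).
\]
These are graded by parity and by $q-(N+1)h$, which we call the \emph{degree}. An even isomorphism of degree zero is a \emph{$1$-homotopy equivalence}, written $\simeq_1$. Replacing $F^{-1}$ by $F^0$ gives the stronger notion $\simeq_0$. For $N=2$ these are the notions of \cite{bal,mg}.

Let $X^p$ be the part of $X$ in $h$-degree $p$, with differential $d_0$. The factorizations $\hslash^pX^p$ and the maps $d_1$ form a bounded complex $\overline X$ over the homotopy category of matrix factorizations. This construction is compatible with tensor products and base change.

\begin{lemma}[Lifting]\label{lem:lift}
Suppose that $Y$ is concentrated in $h=0$ and that the complexes $\overline X$ and $\overline Y$ are homotopy equivalent. Then $X\simeq_1Y$.
\end{lemma}

\begin{proof}
Let $V,V'\in\{X,Y\}$. Let $\mathsf E^p$ be the part in filtration degree $p$ of the second page of the spectral sequence of $\hom(V,V')$. It is the group of homotopy classes of chain maps $\overline V\to\overline{V'}[p]$, of all quantum degrees and parities. By hypothesis it vanishes for $p\neq0$.

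A cycle in $F^p$ whose class in $\mathsf E^p$ is zero differs from a cycle in $F^{p+1}$ by an element of $\dd F^{p-1}$. If $p\geq0$ we can iterate, and boundedness shows that the cycle lies in $\dd F^{p-1}$. The case $p=0$ says that $\K(V,V')\to\mathsf E^0$ is injective. For surjectivity, represent a class by $f\in F^0$ with $\dd f\in F^2$. The case $p=2$ gives $g\in F^1$ with $\dd g=\dd f$, and $f-g$ is a lift. These bijections respect gradings, identities and composition, so the given equivalence lifts to an isomorphism.
\end{proof}

\subsection{Koszul factorizations}

The factorization $K(a,b)$ has basis $1,\vartheta$, where $\vartheta$ is odd and $q(\vartheta)=q(a)+N+1$. Its differential is $a\partial+b\theta$, where $\theta$ is multiplication by $\vartheta$ and $\partial$ is contraction. Thus $d\vartheta=a$ and $d1=b\vartheta$. An entry $a=0$ is given degree $-2$. Exchanging the basis vectors gives
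\begin{equation}\label{eq:swap}
K(a,b)\cong q^{q(\vartheta)}\hslash K(b,a).
\end{equation}
We write $K(\mathbf a,\mathbf b)=\bigotimes_iK(a_i,b_i)$ and call the factors \emph{rows}. The next lemma is a form of the standard exclusion of variables; compare \cite{kr,krvirtual}.

\begin{lemma}[Elimination]\label{lem:elim}
Let $S$ be an $R$-algebra, $\mathbf a$ a regular sequence in $S$, and $Y$ a multifactorization over $S$. Suppose that $X=K(\mathbf a,\mathbf b)\otimes_SY$ has potential $W\in R$. For every multifactorization $V$ over $R$ with potential $W$, the projection $\pi:X\to Y/\mathbf aY$ induces a quasi-isomorphism on $F^0\hom_R(V,-)$. If $X$ and $Y/\mathbf aY$ are free over $R$, then $\pi$ is a $0$-homotopy equivalence.
\end{lemma}

\begin{proof}
As $V$ is free and $\pi$ is onto, we must show that $F^0\hom_R(V,\ker\pi)$ is acyclic. Grade it by the number of $\vartheta_i$. The part $\sum a_i\partial_i$ of the differential lowers this number by one, and it is exact by regularity. The other parts do not lower the number. So the lowest component of any cycle can be removed by subtracting a boundary, at the cost of changing higher components. This process terminates. The last assertion follows by Yoneda's lemma.
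\end{proof}

We say that $\pi$ \emph{eliminates} $\mathbf a$. By \eqref{eq:swap}, we may also eliminate a second entry $b$. The projection then takes the coefficient of $\vartheta$ modulo $b$, and the result is shifted by $q^{q(\vartheta)}\hslash$.

If $S$ is free over $R$, $\mathbf a$ is regular and $\sum a_ib_i=W\in R$, we call $K(\mathbf a,\mathbf b)$ a \emph{stabilization} of the $R$-module $S/(\mathbf a)$. The case $Y=S$ of the lemma gives the following.

\begin{corollary}\label{cor:stab}
Let $X,X'$ be stabilizations of $M,M'$ with the same potential. For every homogeneous $R$-linear map $g:M\to M'$ there is a map $\tilde g:X\to X'$ of factorizations, unique up to homotopy, such that $\pi'\tilde g$ is homotopic to $g\pi$. The assignment $g\mapsto\tilde g$ is an additive functor. In particular, stabilizations of isomorphic modules are homotopy equivalent.
\end{corollary}

\section{The multifactorization of a tangle diagram}\label{sec:def}

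Diagrams are oriented and lie in a disk or in a finite disjoint union of disks. We write $E$ for the set of ends, of which $k$ are incoming and $k$ are outgoing. Set
\[
\KK=\Z[G_1,\dots,G_N],\qquad P(z)=z^N+G_1z^{N-1}+\dots+G_N,\qquad R_E=\KK[x_e\mid e\in E],
\]
with $q(G_i)=-2i$ and $q(x_e)=-2$. For a Laurent series $g$ in $z^{-1}$, let $g_+$ be its polynomial part and $\res g$ its coefficient of $z^{-1}$. Define
\[
f_E=\frac{\prod_{e\text{ incoming}}(z-x_e)}{\prod_{e\text{ outgoing}}(z-x_e)},\qquad W_E=\res(Pf_E)\in R_E.
\]
If $f$ and $g$ have the form $1+O(z^{-1})$, then $(Pf)_+$ is again monic of degree $N$, and
\begin{equation}\label{eq:cocycle}
\res(Pfg)=\res(Pf)+\res\big((Pf)_+g\big),\qquad \big((Pf)_+g\big)_+=(Pfg)_+.
\end{equation}
Both identities hold because $Pf-(Pf)_+=O(z^{-1})$.

\subsection{Definition}

A \emph{decoration} of $D$ consists of a finite set of interior points other than crossings, called \emph{marks}, and a total order on the set of \emph{vertices}, that is, of marks and crossings. Every component must pass through a vertex. The vertices cut $D$ into edges. Let $R_D$ be the polynomial ring over $\KK$ with one variable for each edge. It is also a polynomial ring over $R_E$. For a vertex $v$, let $f_v$ be the series $f_E$ of a small disk around $v$.

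At a mark with outgoing variable $x$ and incoming variable $y$ we have $f_v=1+\frac{x-y}{z-x}$, and we put
\[
\M_v(P)=K(x-y,P(x)).
\]
At a crossing, let $x_1,x_2$ be outgoing and $y_1,y_2$ incoming, numbered from the left. The strands run from $y_1$ to $x_2$ and from $y_2$ to $x_1$. Put
\begin{equation}\label{eq:forms}
s=x_1+x_2-y_1-y_2,\quad \alpha=x_1-y_1,\quad\beta=x_1-y_2,\quad c=\frac{P(x_1)-P(x_2)}{x_1-x_2}.
\end{equation}
Then
\begin{equation}\label{eq:fv}
f_v=1+\frac{s}{z-x_2}+\frac{\alpha\beta}{(z-x_1)(z-x_2)},\qquad \res(Pf_v)=sP(x_2)+\alpha\beta c.
\end{equation}
The factorizations $I=K(\alpha,\beta c)$ and $B=K(\alpha\beta,c)$ are related by maps
\[
\chi_+:I\to B,\quad 1\mapsto\beta,\ \vartheta\mapsto\vartheta;\qquad\qquad
\chi_-:B\to I,\quad 1\mapsto1,\ \vartheta\mapsto\beta\vartheta.
\]
Both composites are multiplication by $\beta$. For a positive and a negative crossing, respectively, we put
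\begin{align*}
\M_v(P)&=K(s,P(x_2))\otimes\big[\,q^{N-1}\hslash I\xrightarrow{\ \chi_+\ }q^{N+1}hB\,\big],\\
\M_v(P)&=K(s,P(x_2))\otimes\big[\,q^{1-N}h^{-1}B\xrightarrow{\ \chi_-\ }q^{1-N}\hslash I\,\big].
\end{align*}
The arrow is $d_1$. We call the two factors the first and second row of the crossing. These formulas make sense with any monic polynomial of degree $N$ in place of $P$.

\begin{definition}
For a decorated diagram $D$, let
\[
\M_N(D)=\bigotimes_v\M_v(P_v),\qquad P_v=\Big(P\prod_{v'<v}f_{v'}\Big)_+.
\]
The tensor product is taken over $R_D$ and regarded as a multifactorization over $R_E$.
\end{definition}

Internal edges cancel in $\prod_vf_v=f_E$. Hence the potential is $W_E$, by \eqref{eq:cocycle}.

\subsection{Changes of decoration}

\begin{proposition}\label{prop:dec}
The multifactorizations given by the decorations of $D$ are related by a transitive system of $0$-homotopy equivalences, each well defined up to $0$-homotopy.
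\end{proposition}

\begin{proof}
We first change the order, identifying the underlying modules by the Koszul rule. To each row $j$ we attach an odd operator $\xi_j$. For a mark or the first row of a crossing it is $\theta$. For the second row it is $\beta\theta$ on $I$ and $\theta$ on $B$; these are intertwined by $\chi_\pm$. The $\xi_j$ anticommute and square to zero, and $[d,\xi_j]=a_j$, where $a_j$ is $x-y$, $s$ or $\alpha\beta$. The differential has the form
\begin{equation}\label{eq:shape}
d=d_C+\sum_jb_j\xi_j,
\end{equation}
where $d_C$ involves neither $P$ nor the order.

Let $\widetilde R$ be the polynomial ring over $\KK$ in which every vertex has its own variables, so that $R_D$ is a quotient of $\widetilde R$. Our formulas define $a_j$ and $b_j$ in $\widetilde R$. There the $a_j$ form a regular sequence, and $\sum a_jb_j=\res(P\prod_vf_v)$ does not depend on the order. The exterior algebra over $\widetilde R$ on the $\xi_j$, with differential $\iota\xi_j=a_j$, is therefore exact in positive degrees. It acts on $\M_N(D)$, and $[d,\omega]=\iota\omega$.

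If $d'$ comes from another order, then $\sum(b_j-b_j')\xi_j$ is a cycle. So it equals $\iota\lambda$ for some $\lambda=\sum_{i<j}\lambda_{ij}\xi_i\xi_j$ of degree zero. The operator $e^\lambda=\prod_{i<j}(1+\lambda_{ij}\xi_i\xi_j)$ satisfies
\begin{equation}\label{eq:gauge}
e^\lambda de^{-\lambda}=d-[d,\lambda],
\end{equation}
so it is an isomorphism from $d$ to $d'$. For another choice $\lambda'$, the element $e^{\lambda-\lambda'}-1$ is a cycle without constant term, hence a boundary. Thus $e^\lambda$ and $e^{\lambda'}$ are $0$-homotopic. Transitivity follows by adding the forms $\lambda$.

Next, suppose that deleting a mark $v$ leaves a decoration. Since $f_v\equiv1$ modulo $x-y$, eliminating $x-y$ gives a $0$-homotopy equivalence $\pi$ onto the multifactorization of the smaller decoration. These projections commute with one another. They also commute with changes of order. Indeed, $\pi e^\lambda=e^{\bar\lambda}\pi$, where $\bar\lambda$ is obtained by setting $\xi_v=0$ and replacing both $x$ and $y$ by the adjacent variable of a neighboring vertex. This $\bar\lambda$ is a valid choice for the smaller decoration. Any two decorations can now be compared through the union of their sets of marks.
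\end{proof}

We identify these multifactorizations from now on. A planar isotopy transports decorations, and so induces an isomorphism. It depends only on the isotopy class of the resulting homeomorphism of diagrams. To see this, write a homeomorphism isotopic to the identity as a product of homeomorphisms supported in short intervals. Each of them acts trivially, as one sees by choosing the marks outside its support.

Let $U$ be a union of disjoint disks whose boundary is transverse to $D$, and let $E_0$ be the set of ends of $D_0=D\cap U$. Call a decoration \emph{adapted} if it restricts to a decoration of $D_0$ and the vertices in $U$ come first. The product of their series $f_v$ is $f_{E_0}$. Consequently
\begin{equation}\label{eq:local}
\M_N(D)=\M_N(D_0)\otimes_{R_{E_0}}Y,
\end{equation}
where $Y$ depends only on the decorated diagram outside $U$.

\begin{lemma}[Locality]\label{lem:local}
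Suppose that $D$ and $D'$ agree outside $U$. Then $\phi\mapsto\phi\otimes1$ defines a map
\[
\K(\M_N(D_0),\M_N(D_0'))\longrightarrow\K(\M_N(D),\M_N(D'))
\]
that is independent of the adapted decorations. It respects composition and successive enlargement of $U$.
\end{lemma}

\begin{proof}
A change of decoration inside $U$ acts on the first factor of \eqref{eq:local} by the equivalence of Proposition~\ref{prop:dec}. Deleting an outer mark acts on $Y$ alone. To reorder the outer vertices, choose $\lambda$ for those vertices only and substitute $(P\prod_{v\in U}f_v)_+$ for $P$. By \eqref{eq:cocycle} this is a valid choice for $D$, and it also acts on $Y$ alone. Maps acting on $Y$ commute with $\phi\otimes1$. For $U\subset U'$, use a decoration adapted to both.
\end{proof}

We call $\phi\otimes1$ the \emph{extension} of $\phi$.

\begin{remark}\label{rem:kr}
We compare $\M_N$ with the cube of \cite{kr} and its equivariant version \cite{kraeq}. Work over $\Q$, and let $w'=P$ and $w(0)=0$. That cube has potential
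\[
\sum_{e\text{ outgoing}}w(x_e)-\sum_{e\text{ incoming}}w(x_e)=\res(P\log f_E).
\]
Its local pieces stabilize the same modules as ours, and its edge maps lift the same module maps up to sign. By Corollary~\ref{cor:stab}, it is $0$-homotopy equivalent to a multifactorization of the form \eqref{eq:shape} with $\sum a_jb_j=\res(P\log f)$ in $\widetilde R\otimes\Q$, where $f=\prod_vf_v$. Now
\[
\res(P\log f)=\res(P^\flat f)\qquad\text{for}\qquad P^\flat=\Big(P\,\frac{\log f}{f-1}\Big)_+.
\]
The proof of Proposition~\ref{prop:dec} therefore identifies the cube with $\M_N(D)\otimes\Q$ after the substitution $P\mapsto P^\flat$. Over $R_D$ we have $f=f_E$, so the substitution is a unitriangular automorphism of $R_E\otimes\Q$ independent of $D$. For links it is the identity.
\end{remark}

\subsection{Crossingless diagrams}

Let $A=\KK[x]/(P(x))$. A circle with one mark has $f_v=1$. It contributes a tensor factor $K(0,P(x))$, which is equivalent over $\KK$ to $q^{N-1}\hslash A$. The following calculation parallels those in \cite{kr,krvirtual,bal}.

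\begin{lemma}\label{lem:hom}
Let $\Gamma$ and $\Gamma'$ be crossingless diagrams with boundary $E$, and suppose that gluing them along $E$ gives $m$ circles. Then
\[
\K(\M_N(\Gamma),\M_N(\Gamma'))\cong q^{(N-1)(m-k)}\hslash^{m-k}A^{\otimes m},
\]
where the tensor power is over $\KK$ and $x_e$ acts on the factor of its circle. The same holds after specializing the $G_i$ to integers.
\end{lemma}

\begin{proof}
The graded free $\KK$-module $q^{N-1}\hslash A$ is self-dual, so we may remove closed components. Put one mark on each arc. Then $\M_N(\Gamma')$ stabilizes the quotient $R'$ of $R_E$ that identifies the two ends of each arc of $\Gamma'$. By Lemma~\ref{lem:elim}, we need the homology of $\hom(\M_N(\Gamma),R')$. This is a tensor product over $R'$ of $k$ dual rows $q^{1-N}\hslash K(x-y,-P_v(x))$. On each circle, eliminate all but one of the entries $x-y$. One variable per circle remains, all $f_v$ become $1$, and the $m$ remaining rows are $K(0,-P(x))$. Each contributes $q^{N-1}\hslash A$.
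\end{proof}

\section{Invariance}\label{sec:inv}

\begin{theorem}\label{thm:inv}
If $D$ and $D'$ present the same oriented tangle, then $\M_N(D)\simeq_1\M_N(D')$.
\end{theorem}

For braids we stabilize Rouquier complexes, in the spirit of \cite{becker}. Let $O=\Z[x_1,\dots,x_n]$ and $B_i=O\otimes_{O^{(i\ i+1)}}O$. Consider the complexes of bimodules $[O\to q^2B_i]$ and $[B_i\to O]$, with $O$ in homological degree zero. The maps are $1\mapsto x_i\otimes1-1\otimes x_{i+1}$ and multiplication. Rouquier's theorem \cite{rou} states that these complexes are mutually inverse and satisfy the braid relations, up to homotopy equivalence. It holds over $\Z$; see \cite[Section 5.2]{ek} and \cite{kraint}.

\begin{lemma}\label{lem:braid}
If $D$ is a braid diagram, the homotopy type of the complex $\overline{\M_N(D)}$ depends only on the braid. For any diagram, exchanging the subscripts $1$ and $2$ at a crossing does not change this complex up to isomorphism.
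\end{lemma}

\begin{proof}
Read a resolution of the braid from bottom to top. The first entries $x-y$, $s$, $\alpha$ and $\alpha\beta$ are monic in successive new variables, so they form a regular sequence. The quotient is the corresponding tensor product of the $B_i$, extended to $\KK$. On these quotients $\chi_\pm$ induce Rouquier's maps. Thus $\overline{\M_N(D)}$ is the image of the Rouquier complex under the functor of Corollary~\ref{cor:stab}, up to a shift depending only on the writhe. This proves the first claim.

Exchanging the subscripts preserves the ideals $(s,\alpha)$ and $(s,\alpha\beta)$ and replaces $\beta$ by $-\beta$ modulo $s$. This proves the second claim for a single crossing. The general case follows by base change and tensor product.
\end{proof}

\begin{lemma}\label{lem:r12}
Let $D$ be a curl, or the two-crossing side of a Reidemeister 2 move with antiparallel strands. Let $\Gamma$ be the crossingless side of the move. Then the complexes $\overline{\M_N(D)}$ and $\overline{\M_N(\Gamma)}$ are homotopy equivalent.
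\end{lemma}

\begin{proof}
Write $R=R_E$. By Lemma~\ref{lem:braid} we may choose the subscripts at each crossing.

\emph{The curl.} Take $x_2=y_2=u$ to be the internal edge. Then $\beta=x_1-u$ and $\beta c=P(x_1)-P(u)$. Eliminating the second entries of $I$ and $B$ replaces them by $q^{N-1}\hslash R[u]/(\beta c)$ and $q^{N-3}\hslash R[u]/(c)$. Over both quotients the first row is $K(x_1-y_1,P(x_1))=\M_N(\Gamma)$. The map $\chi_+$ becomes the projection, a split surjection of $R$-modules with kernel $Rc$. The map $\chi_-$ becomes multiplication by $\beta$, a split injection with cokernel $R$. Since $q(c)=2-2N$, the shifts cancel in both cases and $\M_N(\Gamma)$ remains.

\emph{The antiparallel move.} Name the edges so that the strands are $y_1\to u\to x_2$ and $y_2\to u'\to x_1$, with the positive crossing adjacent to $y_1$. Put that crossing first, with $(x_1,u,y_1,u')$ in the roles of $(x_1,x_2,y_1,y_2)$. At the negative crossing these roles are played by $(u',x_2,u,y_2)$. We keep the letters $s,\alpha,\beta,c$ for the expressions \eqref{eq:forms} in the boundary variables.

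Eliminate the first entry of the first row of the positive crossing, which sets $u'=u+\alpha$. Use $\zeta=u'-y_2$ as the remaining internal variable. The triples playing the role of $(\alpha,\beta,c)$ at the two crossings are now
\[
(\alpha,\beta-\zeta,c_1)\qquad\text{and}\qquad(\alpha,\zeta,c_2),
\]
where $c_1$ is monic of degree $N-1$ in $\zeta$. By \eqref{eq:fv}, the first row of the negative crossing is $K(s,P(x_2)+\alpha(\beta-\zeta)g)$ for some $g$ of degree at most $N-2$ in $\zeta$. Let $\xi$ be the operator of this row and $\xi'$ that of the remaining row of the positive crossing. Apply \eqref{eq:gauge} with $\lambda=g\xi'\xi$. This turns the row into $K(s,P(x_2))$ and replaces $c_1$ by $c_1+sg$, which is still monic and which we rename $c_1$. The factor $K(s,P(x_2))$ is defined over $R$, and we set it aside.

Comparing potentials gives $(\beta-\zeta)c_1+\zeta c_2=\beta c$. Setting $\zeta=0$ shows that $c_1(0)=c$. Hence
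\begin{equation}\label{eq:r}
c_1=c+\zeta r,\qquad c_2=c_1-\beta r,
\end{equation}
with $r$ monic of degree $N-2$ in $\zeta$. Eliminate the second entries at the positive crossing, and put $Q=R[\zeta]/((\beta-\zeta)c_1)$ and $Q'=R[\zeta]/(c_1)$. Up to shifts, our complex becomes
\[
Q\otimes B_2\longrightarrow(Q\otimes I_2)\oplus(Q'\otimes B_2)\longrightarrow Q'\otimes I_2.
\]
Here $I_2=K(\alpha,\zeta c_2)$ and $B_2=K(\alpha\zeta,c_2)$, and the maps are induced by $\chi_-$ and the projection $Q\to Q'$.

In both $Q$ and $Q'$ we have $\zeta c_2=\beta c$. Let $L=K(\alpha,\beta c)$ over $R$, and let $L_i$ be the $R$-span of $\zeta^i$ and $\zeta^{i-1}\vartheta$. We obtain decompositions of factorizations over $R$:
\begin{align*}
Q\otimes I_2&=\bigoplus_{i=0}^{N-1}\zeta^iL,&
Q\otimes B_2&=\langle1,c_2\vartheta\rangle\oplus\bigoplus_{i=1}^{N-1}L_i,\\
Q'\otimes I_2&=\bigoplus_{i=0}^{N-2}\zeta^iL,&
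Q'\otimes B_2&=\langle1,r\vartheta\rangle\oplus\bigoplus_{i=1}^{N-2}L_i.
\end{align*}
The summand $\langle1,c_2\vartheta\rangle$ is contractible because $d1=c_2\vartheta$. The map $\chi_-$ sends $L_i$ isomorphically onto $\zeta^iL$. So we may cancel $Q\otimes B_2$ against the summands of $Q\otimes I_2$ with $i\geq1$. The remaining summand $L$, together with the $L_i$ in $Q'\otimes B_2$, maps isomorphically onto $Q'\otimes I_2$. We cancel these as well.

Only $\langle1,r\vartheta\rangle$ survives, in $h=0$. By \eqref{eq:r}, its differential is $1\mapsto-\beta r\vartheta$ and $r\vartheta\mapsto-\alpha c$. It is therefore $q^{1-N}\hslash K(\beta,\alpha c)$. The omitted shifts are $q^2$ from the crossings and $q^{N-3}\hslash$ from the elimination, so the total shift is trivial. Finally, $K(s,P(x_2))\otimes K(\beta,\alpha c)$ and $\M_N(\Gamma)$ both stabilize $R/(s,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
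By Lemma~\ref{lem:local}, we may treat each move in its own disk. Lemmas~\ref{lem:braid}, \ref{lem:r12} and~\ref{lem:lift} give all moves of types 1 and 2. Given these, one oriented move of type 3 implies the others; see \cite{polyak}. Let $b=\sigma_1\sigma_2\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}$. Lemmas~\ref{lem:braid} and~\ref{lem:lift} show that $\M_N(b)$ is $1$-homotopy equivalent to the factorization of three parallel arcs. Using moves of type 2 and locality, we get
\[
\M_N(\sigma_1\sigma_2\sigma_1)\simeq_1\M_N(b\,\sigma_2\sigma_1\sigma_2)\simeq_1\M_N(\sigma_2\sigma_1\sigma_2).\qedhere
\]
\end{proof}

\section{Functoriality}\label{sec:fun}

Let $\Tang(E)$ be the category whose objects are diagrams with boundary $E$. Its morphisms are smooth oriented cobordisms in $\mathbb D^2\times\mathbb R\times[0,1]$ between the corresponding tangles, with side boundary $E\times[0,1]$, up to isotopy rel boundary.

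\begin{theorem}\label{thm:fun}
The assignment $D\mapsto\M_N(D)$ extends to a functor $\Tang(E)\to\K(R_E,W_E)$. A cobordism $\Sigma$ induces a morphism of degree $(N-1)(\chi(\Sigma)-k)$ and parity $\chi(\Sigma)-k$.
\end{theorem}

We use the presentation of Carter and Saito \cite{cs}, with the numbering of \cite[Section 8]{bn}. Every cobordism is given by a \emph{movie}, which is a sequence of planar isotopies and \emph{elementary moves}: Reidemeister moves, births, deaths and saddles. Two movies give the same morphism exactly when they are related by deformations through planar isotopies, by interchanges of elementary moves in disjoint disks, and by the local movie moves MM1--MM15 in all their variants. In each movie move, the local surface is a union of disks.

\subsection{Maps associated to elementary moves}

Call a pair $(D,D')$ of diagrams with the same boundary \emph{simple} if, after the same sequence of crossings is attached to adjacent ends of both, each can be made crossingless by Reidemeister moves.

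\begin{lemma}\label{lem:simple}
Let $(D,D')$ be simple, and suppose that gluing the two tangles along $E$ gives $m$ components. Then the part of $\K(\M_N(D),\M_N(D'))$ of degree $(N-1)(m-k)$ is infinite cyclic.
\end{lemma}

\begin{proof}
By \eqref{eq:local}, attaching a crossing is given by a functor $X\mapsto X\otimes Y$ on $\K(R_E,W_E)$. Follow it by attaching the inverse crossing. The composite tensors $X$ with the multifactorization of a Reidemeister 2 tangle, with $(Pf_E)_+$ substituted for $P$. By Theorem~\ref{thm:inv} and base change, we may replace that tangle by two marked arcs. Eliminating the marks returns $X$, naturally in $X$. The same holds in the other order, so attaching a crossing is an equivalence of graded categories. It does not change $m$ or $k$. Theorem~\ref{thm:inv} now reduces the claim to Lemma~\ref{lem:hom}, since the degree zero part of $A^{\otimes m}$ is $\Z$.
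\end{proof}

The two sides of an elementary move form a simple pair. We assign to the move a generator of the cyclic group in Lemma~\ref{lem:simple}, extended to the ambient diagram by Lemma~\ref{lem:local}. Up to sign, this map is well defined and natural under planar isotopies.

For a Reidemeister move, the generator is an equivalence, by Theorem~\ref{thm:inv}. For a birth it is the unit $\KK\to A$. For a death it is the map $\tr:A\to\KK$ taking the coefficient of $x^{N-1}$. Both are odd of degree $N-1$. By Corollary~\ref{cor:stab}, the two sides of a saddle are represented by
\begin{equation}\label{eq:saddle}
K(s,P(x_2))\otimes K(\alpha,\beta c)\qquad\text{and}\qquad K(s,P(x_2))\otimes K(\beta,\alpha c).
\end{equation}
In either direction, $\sigma=\partial-c\theta$ on the second row is an odd cycle of degree $1-N$, and $\sigma^2=-c$. It has a matrix entry $\pm1$, while the entries of the differentials have no constant term. So its class is not a proper multiple, and $\sigma$ is a generator.

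\subsection{Fixing the signs}

\begin{lemma}\label{lem:nu}
Fix $E$. There are homomorphisms $\nu:\K(\M_N(D),\M_N(D'))\to\Z$ with $\nu(\mathrm{id})=1$ and the following properties.
\begin{enumerate}
\item If $\phi$ is the map of an elementary move or a planar isotopy, then $\nu(\phi)=\pm1$.
\item If $\phi_1,\dots,\phi_n$ are the maps of a movie whose surface has no closed component, then $\nu(\phi_n\cdots\phi_1)=\nu(\phi_n)\cdots\nu(\phi_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Edge variables act on $\M_N(D)$, compatibly with changes of decoration. The elements $x-y$ at a mark and $s$ at a crossing are nullhomotopic by the operators $\xi_j$. The element $\beta$ is $1$-nullhomotopic by whichever of $\chi_\pm$ runs opposite to $d_1$. Hence all variables on a component $C$ define the same endomorphism $x_C$ in $\K(R_E,W_E)$. If the first vertex is a mark on $C$, then $[d,\partial]=P(x)$ for its row. So $P(x_C)=0$.

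The map $\phi$ of an elementary move is linear in the variables outside its disk. Therefore
\begin{equation}\label{eq:slide}
\phi\,x_C=x_{C'}\,\phi
\end{equation}
whenever $C\subset D$ and $C'\subset D'$ share a point outside the disk. The same holds for a planar isotopy carrying $C$ to $C'$.

Now specialize to $P(z)=z^N+z$ and forget $q$ and $h$. We work in the idempotent completion of the homotopy category of $\Z/2$-graded factorizations, with morphisms of both parities. The element $\epsilon_C=1+x_C^{N-1}$ satisfies $x_C\epsilon_C=0$, so it is idempotent. Let $\Omega_D$ be the image of $\epsilon_D=\prod_C\epsilon_C$.

We claim that, for $\phi$ as in (1), the map $\epsilon_{D'}\phi\epsilon_D:\Omega_D\to\Omega_{D'}$ is invertible. For isotopies, Reidemeister moves and saddles, \eqref{eq:slide} gives $\phi\epsilon_D=\epsilon_{D'}\phi$. In the first two cases $\phi$ is itself invertible. A saddle composed with its reverse is $\pm c$. Here $c\equiv1$ modulo $(x_1,x_2)$, so $c$ acts as the identity on $\Omega_D$ and $\Omega_{D'}$. For a birth or a death, the summand of $\Z[x]/(x^N+x)$ cut out by $\epsilon=1+x^{N-1}$ is $\Z\epsilon$. The unit projects to $\epsilon$, and $\tr\epsilon=1$. This proves the claim.

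Choose a crossingless diagram $\Gamma$ with boundary $E$ and no closed components. Lemma~\ref{lem:hom} gives $\End(\Omega_\Gamma)=\Z$. Every $D$ is joined to $\Gamma$ by a movie, since every link bounds a Seifert surface. Choose one such movie for each $D$, and let $\psi_D:\Omega_\Gamma\to\Omega_D$ be the composite of the isomorphisms in the claim. Define
\[
\nu(\phi)=\psi_{D'}^{-1}\,\epsilon_{D'}\phi\,\epsilon_D\,\psi_D\in\End(\Omega_\Gamma)=\Z.
\]
Property (1) follows from the claim. The two sides of (2) differ by the insertion of the idempotents $\epsilon_C$ of the intermediate frames. If the surface has no closed component, each such $C$ is joined within the surface to the first or last frame. Using \eqref{eq:slide} repeatedly, we move $\epsilon_C$ to that frame, where it is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fun}]
For each elementary move or planar isotopy between diagrams with boundary $E$, choose the sign of its map so that $\nu=1$. Assign to a movie the composite of these maps. It has the stated degree and parity.

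The two sides of each relation between movies have no closed components, so both have $\nu=1$ by Lemma~\ref{lem:nu}. It therefore suffices to prove each relation up to sign. For deformations through planar isotopies, this is the naturality noted above. By Lemma~\ref{lem:local}, any other relation may be checked in the disk, or pair of disks, that supports it.

There the first and last frames form a simple pair, as we now verify.
\begin{itemize}
\item For an interchange, the pair is a disjoint union of two simple pairs.
\item In MM1--MM10, all frames present the same tangle. It is obtained from a crossingless matching by attaching crossings at the boundary, as in \cite[Section 8]{bn}.
\item In MM11 (birth and saddle), MM12 (birth and curl) and MM14 (birth and Reidemeister 2 move), Reidemeister moves make both frames crossingless.
\item In MM13 (saddle and curl), one frame consists of two arcs and the other of a crossing. Attach the canceling crossing to the two ends of one arc. That arc acquires only a curl.
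\item In MM15 (saddle and Reidemeister 2 move), a strand passes entirely over or under a saddle. Attach two crossings that carry its ends, at the same height, past the two ends on one side of it. In both frames the strand can then be separated from the other arcs.
\end{itemize}
Let $\phi$ and $\phi'$ be the two local composites. The surface consists of $m$ disks, so both have degree $(N-1)(m-k)$. They lie in an infinite cyclic group by Lemma~\ref{lem:simple}. Lemma~\ref{lem:nu}, applied to the local boundary, gives $\nu(\phi),\nu(\phi')\in\{\pm1\}$. Hence both are generators, and $\phi=\pm\phi'$.
\end{proof}

\begin{corollary}
For a link with $m$ components, the spectral sequence of the filtered complex $\M_N(D)$ is functorial under link cobordisms from the second page on. It converges to $A^{\otimes m}$, up to a shift. This holds after any base change of $\KK$. Over $\Q$ with all $G_i=0$, the second page is Khovanov--Rozansky $\slN$ homology.
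\end{corollary}

\begin{proof}
Maps that are $1$-homotopic agree from the second page on. To find the total homology, forget the filtration and cancel the unit entry of each $\chi_\pm$, as in \cite{krvirtual}. The second row of each crossing becomes $K(\beta,\alpha c)$. By Corollary~\ref{cor:stab}, the crossing can then be replaced by one mark on each of its strands. What remains is the factorization of $m$ circles. The last statement follows from Remark~\ref{rem:kr}.
\end{proof}

\section{The extended Bar-Natan invariant}\label{sec:bn}

From now on $N=2$ and $G=G_1$. We fix a checkerboard coloring along the boundary of the disk.

\subsection{Recovering \texorpdfstring{$\M(D)$}{M(D)}}

We recall the construction in \cite[Sections 4 and 5]{mg}. The diagram is checkerboard colored and made connected by auxiliary arcs. Call a crossing or an auxiliary arc a \emph{site}. The edge ring is generated over $\Z[G]$ by variables $X_e$, with a relation $X_0-X_1+X_2-X_3=0$ for the four edges around each site. Put
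\[
\ell_1=X_0-X_1,\qquad\ell_2=X_0-X_3,\qquad\ell_3=X_1+X_3+G.
\]
The two smoothings of a site are assigned $K(\pm\ell_1,\pm\ell_2\ell_3)$ and $K(\pm\ell_2,\pm\ell_1\ell_3)$. An auxiliary arc contributes one smoothing. A crossing contributes the cone of $\partial\pm\ell_3\theta$ from its $0$-smoothing to its $1$-smoothing. The shifts are $(q\hslash,q^2h\hslash)$ for a positive crossing and $(q^{-2}h^{-1}\hslash,q^{-1}\hslash)$ for a negative one. The coloring orients the edges, and the signs make the potential at each site equal to $\sum_{\rm out}w(X_e)-\sum_{\rm in}w(X_e)$ for this orientation, where $w(x)=x^3/3+Gx^2/2$. The tensor product over all sites is $\M(D)$. It is regarded over the ring $R^\partial$ generated by $G$ and the boundary variables. If an end $*$ is distinguished, one also sets $X_*=0$.

Put $X_e=x_e$ if the coloring and the tangle orient $e$ in the same way, and $X_e=-G-x_e$ otherwise. Let $s_E=\res f_E$ be the sum of the outgoing boundary variables minus the sum of the incoming ones. Without a basepoint, we then have $R_E/(s_E)=R^\partial[G_2]$. The coefficient of $G_2$ in $W_E$ is $s_E$, so the image $\overline W$ of $W_E$ lies in $R^\partial$. With or without a basepoint, we obtain a functor
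\[
\Red:\K(R_E,W_E)\to\K(R^\partial,\overline W),\qquad \Red X=q^{-1}\hslash\,X\otimes_{R_E}R^\partial[G_2],
\]
where scalars are restricted to $R^\partial$.

\begin{proposition}\label{prop:red}
We have $\Red\M_2(D)\simeq_0\M(D)$. Consequently $\M$ extends to a functor on $\Tang(E)$.
\end{proposition}

\begin{proof}
The based case follows from the unbased one by setting $X_*=0$. If there are no sites, eliminate the entry $P(x)$ of a single mark. Otherwise, put two consecutive marks at the endpoints of each auxiliary arc. By Corollary~\ref{cor:stab}, we may replace them by $K(s,P_v(x_2))\otimes I$. Every site $v=1,\dots,n$ now has a first row $K(s_v,b_v)$, and $\sum s_v=s_E=0$ after applying $\Red$. A linear change of the Koszul generators turns the product of the first rows into
\[
K(0,b_1)\otimes\bigotimes_{v>1}K(s_v,b_v-b_1).
\]
The equations $s_v=0$ for $v>1$ can be solved for the variables on the edges of a spanning tree of the graph of sites. The equation $b_1=P(x_2)=0$ can be solved for $G_2$. Eliminating these entries cancels the shift $q^{-1}\hslash$ and leaves the second rows, over $\Z[G,x_e]/(s_v)_v$. In this ring $c=x_1+x_2+G$ at every site, because the coefficient of $z$ in $P_v$ is $G+\sum_{v'<v}s_{v'}$.

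It remains to change variables. If the two strands at a site are parallel, as at a crossing, we may take $(X_0,X_1,X_2,X_3)=(x_1,y_1,-G-y_2,-G-x_2)$. The relation becomes $s=0$, and $(\ell_1,\ell_2,\ell_3)=(\alpha,c,\beta)$. If they are antiparallel, we may take $(x_1,y_1,x_2,y_2)$. The relation is again $s=0$, and $(\ell_1,\ell_2,\ell_3)=(\alpha,\beta,c)$. The other cases arise from $X\mapsto-G-X$, which only negates the $\ell_i$. The potentials agree, since $w(-G-x)=G^3/6-w(x)$. Finally $B\cong q^{-1}\hslash K(c,\alpha\beta)$ by \eqref{eq:swap}. Thus our second rows are the local pieces of $\M(D)$, shifts included, up to signs of basis vectors.

Fixing one equivalence for each diagram transports the functor $\Red\circ\M_2$ to $\M$.
\end{proof}

Together with Theorem~\ref{thm:fun}, this proves the theorem in the introduction.

\subsection{The Bar-Natan algebra for any number of ends}

Let $E_*=E_*^{2k}$. Recall the relations in $\Cob(E_*)$, writing $x$ for a dot. A sphere is $0$, a sphere with one dot is $1$, and $x^2+Gx=0$. A neck equals $x\otimes1+1\otimes x+G$ on the surface obtained by cutting it. A dot on the based component is $0$.

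Following \cite[Definition 5.4]{mg}, let $\A(E_*)$ be the endomorphism dg-algebra of the factorizations $\M(\Gamma)\hslash^{n(\Gamma)}$. Here $\Gamma$ runs through the crossingless matchings, each with a minimal set of auxiliary arcs, and $n(\Gamma)$ counts shaded regions.

\begin{theorem}\label{thm:bn}
The homology of $\A(E_*)$ is even and is isomorphic to $\B(E_*)$ as a graded $\Z[G]$-algebra. Under this isomorphism, $\overline{\M(D)}$ is isomorphic to $\De(D)$ once parities are forgotten.
\end{theorem}

\begin{proof}
\emph{Step 1: a functor on $\Cob(E_*)$.} The coloring orients all crossingless diagrams and all cobordisms between them in $\mathbb D^2\times[0,1]$. Apply $Z=\Red\circ\M_2$ to them, and let a dot on $C$ act by $x_C$. By \eqref{eq:slide}, dots move freely on components. In particular, they can be moved off the frames involved in any relation between movies, so $Z$ is well defined on dotted cobordisms.

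We have $x_*=0$ and $P(x_*)=0$, so $G_2$ acts by zero and $x_C^2+Gx_C=0$. In $A$ we have
\[
\tr1=0,\qquad\tr x=1,\qquad g=x\tr(g)+\tr(xg)+G\tr(g).
\]
The normalized birth and death of a given circle differ from the unit and $\tr$ by the same sign, since $\tr\epsilon=1$ in Lemma~\ref{lem:nu}. After an isotopy, a sphere or neck relation takes place on a small circle in one frame. Hence all relations hold, and $Z$ is defined on $\Cob(E_*)$.

\emph{Step 2: full faithfulness.} By delooping, it suffices to consider matchings $\Gamma,\Gamma'$. Suppose that they form $m$ circles. Neck cutting shows that the morphisms between them are spanned over $\Z[G]$ by unions of $m$ disks, with at most one dot on each unbased disk. The undotted union has $\nu=1$, so $\M_2$ sends it to $\pm1\in A^{\otimes m}$. The spanning set therefore maps to a $\Z[G]$-basis of
\[
A^{\otimes m}/(x_*)=\big(\Z[G,x]/(x^2+Gx)\big)^{\otimes(m-1)}.
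\]
We must show that $\Red$ identifies this quotient with $\K(Z\Gamma,Z\Gamma')$. This is an instance of Knörrer periodicity.

First omit the basepoint. Write $R_E=R^\partial[s_E,t]$ and $W_E=\overline W+s_Et$, where $t$ is $G_2$ plus terms not involving $G_2$. The ideal identifying the ends of each arc of $\Gamma$ is generated by $s_E$ and $k-1$ linear forms in $R^\partial$. By Corollary~\ref{cor:stab}, we get $\M_2(\Gamma)\simeq Y_\Gamma\otimes K(s_E,t)$ for a finite rank factorization $Y_\Gamma$ over $R^\partial$. The functor $-\otimes K(s_E,t)$ is fully faithful on such factorizations, because $\End K(s_E,t)$ is a Koszul resolution of $R^\partial$ with homology generated by the identity. Eliminating $t$ shows that $\Red$ is a left inverse. So the unbased $\Red$ is bijective on the morphisms in question.

Now $x_*$ acts injectively on the complex $\hom(Y_\Gamma,Y_{\Gamma'})$. It also acts injectively on its homology $A^{\otimes m}$, which is free over $\KK$, because $x_*(x_*+G)=-G_2$ there. Setting $x_*=0$ therefore gives a complex with homology $A^{\otimes m}/(x_*)$, as required.

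By Proposition~\ref{prop:red}, $Z\Gamma\simeq\M(\Gamma)$. A birth, death or saddle is odd and changes the Euler characteristic of the shaded region by one. Hence the shifts $\hslash^{n(\Gamma)}$ make all morphisms even. This proves the first statement.

\emph{Step 3: the cube.} Let $U$ be a union of small disks around the sites of $D$. Represent the part in $U$ of each resolution by a product of factorizations \eqref{eq:saddle}, with $P_v$ in place of $P$. Along an edge of the cube, the map $\sigma$ at the relevant site generates the cyclic group of Lemma~\ref{lem:simple}, since it has a unit entry. So does the map assigned to the saddle, since it has $\nu=\pm1$. The two maps agree up to sign, and so do their extensions.

The elimination in Proposition~\ref{prop:red} involves only first rows, and it carries $\sigma$ to the edge map of $\M(D)$ up to sign. Thus the cubes $\overline{\M(D)}$ and $Z\bn D$ have the same vertices and, up to sign, the same edges. A composite of two saddles is a nonzero element of a torsion-free group, by Step 2 and neck cutting. Faces anticommute in both cubes, so the signs by which they differ form a $1$-cocycle on the cube. This cocycle is a coboundary, and the complexes are isomorphic.
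\end{proof}

We use the conventions of \cite[Section 3]{mg} for $A_\infty$-algebras and bifiltered twisted complexes. We retain only the parity of the $A_\infty$-grading, which is all that those complexes use. An $A_\infty$-algebra is \emph{$q$-filtered} if $q(\mu_n)=3(n-2)$, and a functor is $q$-filtered if $q(\mathcal F_n)=3(n-1)$.

The complex $\A(E_*)$ and its homology are free over $\Z$. So there is a homogeneous special deformation retract of $\A(E_*)$ onto $\B(E_*)$ respecting idempotents and units. Homological perturbation \cite[Section 1i]{seidel} gives a minimal unital $q$-filtered $A_\infty$-structure $\B^\infty(E_*)$ on $\B(E_*)$, together with a unital $q$-filtered quasi-isomorphism
\[
\mathcal F:\A(E_*)\longrightarrow\B^\infty(E_*).
\]
By \cite[Proposition 5.6]{mg}, $\M(D)$ is $0$-homotopy equivalent to a bifiltered twisted complex $\M'(D)$ over $\A(E_*)$. We define $\De^\infty(D)=\mathcal F(\M'(D))$.

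\begin{corollary}\label{cor:de}
The twisted complex $\De^\infty(D)$ extends $\De(D)$. The assignment $D\mapsto\De^\infty(D)$ extends to a functor from $\Tang(E)$ to the $1$-homotopy category of bifiltered twisted complexes over $\B^\infty(E_*)$.
\end{corollary}

\begin{proof}
The component of $h$-degree one of the twisted differential is the homology class of $d_1$, so Theorem~\ref{thm:bn} gives the first claim. The functor that $\mathcal F$ induces on twisted complexes preserves each $F^p$. It respects composition up to the homotopy given by its second component, which lies in $F^0$ on filtered maps. It therefore descends to $1$-homotopy categories. Now apply Proposition~\ref{prop:red}.
\end{proof}

The same argument applies to the quasi-isomorphism over a field used in \cite{kwz,mg}. So the invariant defined there is also functorial.

\subsection{Four ends}

The algebra $\B=\B(E^4_*)$ is given by a quiver with two vertices, a loop $\mathsf D$ at each, and an arrow $\mathsf S$ in each direction. The relations are $\mathsf{SD}=\mathsf{DS}=0$, and $q(\mathsf S)=-1$, $q(\mathsf D)=-2$. We need two facts about its minimal unital $q$-filtered extension $\B^\infty_{ds}$.
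\begin{itemize}
\item It is defined over $\Z$, its odd operations vanish, and $\mu_4(\mathsf S,\mathsf D,\mathsf S,\mathsf D)=1$ \cite[Example 3.2]{mg}.
\item Over every field it is quasi-isomorphic to $\A(E_*^4)$, by a $q$-filtered functor. This is the form of \cite{aaeko} proved in \cite{kwz}; see \cite[Theorem 5.8]{mg}.
\end{itemize}
We remove the field hypothesis by a Hochschild cohomology calculation of the kind used in \cite{aaeko}.

\begin{proposition}\label{prop:ds}
There is a unital $q$-filtered $A_\infty$-isomorphism $\B^\infty(E_*^4)\cong\B^\infty_{ds}$ over $\Z$. It preserves the isomorphism type of the chain complex underlying a bifiltered twisted complex.
\end{proposition}

\begin{proof}
The algebra $\B$ is quadratic and monomial. It has a bimodule resolution whose $n$-th term is generated by the composable words of length $n$ alternating in $\mathsf S$ and $\mathsf D$ \cite{bardzell}. This complex is exact over every field and free of finite rank in each degree, so it is exact over $\Z$. Thus Hochschild cohomology is computed by cochains assigning to each alternating word a combination of paths with the same endpoints.

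An alternating word of length $n$ has $q\geq-(3n+1)/2$. A cochain of quantum degree $3(n-2)$ therefore takes values in degrees $q\geq(3n-13)/2$. Since $\B$ lies in $q\leq0$, such a cochain vanishes for $n\geq5$. For $n=4$, it sends each of the four alternating words to a multiple of an idempotent. The cocycle condition on words of length five says that the four multiples are equal. There are no nonzero $3$-cochains of quantum degree $6$. Hence, in quantum degree $3(n-2)$,
\[
HH^4(\B)=\Z,\qquad HH^n(\B)=0\quad(n\geq5).
\]
The same calculation holds over any field.

Odd operations vanish in both extensions, since $\B$ is even. If two extensions agree below arity $n$, their operations $\mu_n$ differ by a Hochschild cocycle. If this is the coboundary of a normalized cochain, a change of coordinates in arity $n-1$ removes the difference. So an extension is determined up to isomorphism by the integer $[\mu_4]$.

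For $\B^\infty_{ds}$ this integer is $1$. Let $t$ be its value for $\B^\infty(E^4_*)$. Over each $\mathbb F_p$ the two extensions are isomorphic, and an isomorphism preserves the nonvanishing of $[\mu_4]$. So no prime divides $t$, and $t=\pm1$.

If $t=-1$, apply the automorphism of $\B$ that negates both loops and one arrow $\mathsf S$. It changes the sign of $t$. Number the vertices $0,1$ so that the negated arrow starts at $1$. The automorphism multiplies a path $b$ from $i$ to $j$ by $(-1)^{(q(b)+j-i)/2}$. On a graded chain complex, this is undone by multiplying a generator at vertex $i$ with shift $q^n$ by $(-1)^{\lfloor(n-i)/2\rfloor}$.
\end{proof}

Corollary~\ref{cor:de} and Proposition~\ref{prop:ds} prove the corollary in the introduction.

\end{document}
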